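\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Hd}{\mathcal{H}_{\mathbf d}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mun}{\mu_{\mathrm{norm}}}
\newcommand{\err}[1]{\langle #1\rangle}

\title{\bf Zero Counting without Derivatives:\\ Complexity and Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
We give a short proof of the theorem of Cucker, Krick, Malajovich and
Wschebor on counting the real zeros of a square polynomial system $f$ in
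finite precision. Our algorithm computes only values of $f$ on a grid and
distances between grid points. It refines the grid until no two points
where $f$ is small lie at a certain intermediate distance. The analysis
rests on one second-order Taylor estimate and covers exact and
floating-point arithmetic together. It needs no $\alpha$-theory, singular
values or graph connectivity. The bounds on cost, parallel time and
precision all improve asymptotically. In particular, a round-off unit of
order $\kappa(f)^{-2}$ suffices, in place of $\kappa(f)^{-5}$, where
$\kappa(f)$ is the condition number.}
\end{quote}

\section{Introduction}

Counting the real zeros of a polynomial system is the standard complete
problem for the class $\#\mathrm{P}_{\R}$~\cite{Meer,BC06}. Symbolic
algorithms for it go back to Tarski~\cite{Tarski}, and the critical points
method brought their cost down to a single exponential~\cite{GV}. These
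algorithms assume exact arithmetic.

Cucker and Smale~\cite{CS} showed how to decide feasibility in the presence
of round-off, by inspecting the system on finer and finer grids. Cucker,
Krick, Malajovich and Wschebor~\cite{CKMW1} extended the method to counting.
They bounded both cost and precision in terms of a condition number
$\kappa(f)$, which they studied further in~\cite{CKMW2,CKMW3}. Their proof
certifies zeros by the Riemannian version~\cite{DPM} of Smale's
$\alpha$-theory, groups the certified points into the connected components
of a graph, and uses spherical convex hulls to show that no zero is missed.
A second algorithm then handles round-off. Its analysis follows the errors
through Jacobians, tangent frames, singular values and angles.

The later accounts in~\cite{Malajovich} and~\cite[Ch.~19]{BC13} streamline
the exact-arithmetic part of this proof but still rest on $\alpha$-theory.
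So do the grid algorithms for homology~\cite{CKS,BCL}, of which counting is
a special case. Xu and Yap~\cite{XY} isolate zeros with Miranda's theorem
and interval Jacobians, and their bounds are in terms of other parameters.
The purpose of this article is to prove the main theorem of~\cite{CKMW1} by
elementary calculus, using an algorithm that never evaluates a derivative.

\smallskip
Fix positive integers $d_1,\dots,d_n$ and put $\bD=\max_i d_i$. Let $\Hd$ be
the space of systems $f=(f_1,\dots,f_n)$ in which
$f_i\in\R[X_0,\dots,X_n]$ is homogeneous of degree $d_i$. We write $Z(f)$
for the set of zeros of $f$ on the unit sphere $S^n\subset\R^{n+1}$. These
zeros come in antipodal pairs, so $f$ has $\#_{\R}(f)=\frac12\#Z(f)$ real
projective zeros. Let $S$ be the largest number of non-zero coefficients of
an $f_i$. The definition of $\kappa(f)$ is recalled in
Section~\ref{sec:prelim}.

\begin{theorem}\label{th:main}
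There are a universal constant $C$ and an iterative algorithm with the
following properties, for every non-zero $f\in\Hd$ with $\kappa(f)<\infty$.
\begin{description}
\item[(1)] The algorithm returns $\#_{\R}(f)$.
\item[(2)] It halts after $\Oh(\log(n\bD\kappa(f)))$ iterations, and its
total cost is
\[
  \Oh\big((C\,n\,\bD^4\kappa(f)^4)^n\big).
\]
\item[(3)] It has a parallel version that runs in time
$\Oh(n\log^2(n\bD\kappa(f)))$ on $(n\bD\kappa(f))^{\Oh(n)}$ processors.
\item[(4)] In finite precision both versions remain correct, with the same
bounds, provided the round-off unit satisfies
\[
  u\le\frac{1}{C\,\bD^2\kappa(f)^2\log_2(n+1)}.
\]
\item[(5)] In either arithmetic it also returns, for each $\zeta\in Z(f)$, a
point from which Newton's iteration converges quadratically to $\zeta$, in
the sense of Definition~\ref{def:approx}.
\end{description}
\end{theorem}

\begin{remark}
{\bf (i)} Theorem~\ref{th:main} contains~\cite[Theorem~1.1]{CKMW1}. Write
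$\kappa=\kappa(f)$ and $L=\log(n\bD\kappa)$. The bounds stated there for
cost, parallel time and $1/u$ are
\begin{gather*}
  \Oh\Big(L\,(n+1)^2\Big(\frac{2(n+1)\bD^2\kappa^2}{\alpha}\Big)^{2n}\Big),
  \qquad \Oh\big(n^2L(L^2+\log^2\alpha)\big),\\
  \Oh\big(\bD^2n^{5/2}\kappa^3(\log S+n^{3/2}\bD^2\kappa^2)\big),
\end{gather*}
with $\alpha\approx0.038$ in exact arithmetic and $\alpha\approx0.028$ in
finite precision. Since $C^n\le e^Cn!\le e^Cn^n$, our cost is
$\Oh((n\bD^2\kappa^2)^{2n})$. All three bounds now follow from ours, because
$\kappa\ge1$ and $L\ge\log\sqrt2$ (Lemma~\ref{lem:kappa}). We have not
optimized $C$, which is large, so the gain in cost is asymptotic only.

\noindent{\bf (ii)} One has $\kappa(f)=\infty$ exactly when $f$ has a
singular zero on $S^n$. As in~\cite{CKMW1}, termination is not claimed for
such inputs.
\end{remark}

The idea of the proof is as follows. Scale $f$ so that its first two
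derivatives on the sphere are bounded by constants, and say that a point is
a near-zero at scale $r$ if the value there is $\Oh(r^2)$. The algorithm
halves $r$ until no two near-zeros are at distance about $2r$. When this
happens, $f$ must grow along every arc of length $2r$ that leaves a
near-zero. Its derivative there is then at least of order $r$ in every
direction, which is what Newton's method requires. Conversely, two
near-zeros at distance about $2r$ exhibit a point where the value and one
directional derivative are both $\Oh(r)$. This is impossible once $r$ is
small compared with $1/(\bD\kappa(f))$.

To our knowledge this stopping test is new. The other ingredients are not.
The grid and the exclusion of zeros by a Lipschitz bound come
from~\cite{CS,CKMW1}. Certifying the conditioning of the whole system first,
and only then reading the answer from the near-zeros, is the strategy
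of~\cite{BCL}. Our analysis of Newton's method is Mysovskikh's
argument~\cite{Mys}, run on a sublevel set. Comparisons with a tolerance are
the soft tests of~\cite{YSS}. Zeros of certain random functions in the plane
have been located by comparing nearby grid values in~\cite{EFKR}. The only
result we use without proof is the orthogonal invariance of the Weyl norm.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:taylor} proves the
Taylor estimate, and Section~\ref{sec:prox} applies it to Newton's method.
Section~\ref{sec:alg} presents the algorithm and proves parts (1)--(3) and
(5), already allowing for inexact comparisons. Part (4) then reduces to
bounding the error in evaluating a polynomial and a distance, which is done
in Section~\ref{sec:fp}.

\section{Preliminaries}\label{sec:prelim}

For vectors, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_\infty$ the
maximum norm. For matrices, $\|\cdot\|$ is the spectral norm. The
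\emph{Weyl norm} of a form $g=\sum_{|J|=d}g_JX^J$ is given by
\[
  \|g\|^2=\sum_{|J|=d}\binom dJ^{-1}g_J^2,
  \qquad \binom dJ=\frac{d!}{J_0!\cdots J_n!}.
\]
It satisfies $\|g\circ Q\|=\|g\|$ for every orthogonal matrix
$Q$~\cite[Ch.~12, Theorem~1]{BCSS}. For $f\in\Hd$ we put
$\|f\|=\max_i\|f_i\|$.

Let $T_x=x^\perp$ be the tangent space to $S^n$ at $x$. Throughout, $Df(x)$
denotes the derivative of $f$ restricted to $T_x$. With
$\Delta=\mathrm{diag}(\sqrt{d_1},\dots,\sqrt{d_n})$, the condition numbers
of~\cite{CKMW1} are
\[
  \mun(f,x)=\sqrt n\,\|f\|\,\|Df(x)^{-1}\Delta\|,\qquad
  \kappa(f)=\max_{x\in S^n}\min\Big\{\mun(f,x),
  \frac{\|f\|}{\|f(x)\|_\infty}\Big\},
\]
where $\mun(f,x)=\infty$ if $Df(x)$ is singular.

For a unit vector $w\in T_x$ and $t\in\R$, let
$\exp_x(tw)=x\cos t+w\sin t$. The angular distance $\dist$ on $S^n$
satisfies $\|x-y\|=2\sin(\dist(x,y)/2)$, and hence
\begin{equation}\label{eq:chord}
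  \tfrac2\pi\,\dist(x,y)\le\|x-y\|\le\dist(x,y).
\end{equation}

Arithmetic operations, square roots and comparisons have unit cost. From now
on we fix $f$ as in Theorem~\ref{th:main} and write
\[
  \kappa=\kappa(f),\qquad F=\frac{f}{\bD\,\|f\|}.
\]

\section{The Taylor Lemma}\label{sec:taylor}

\begin{lemma}\label{lem:taylor}
Let $x\in S^n$, $h\in T_x$ and $y=\exp_xh$. Then
\begin{description}
\item[(i)] $\|F(y)-F(x)\|_\infty\le\|h\|$,
\item[(ii)] $\|F(y)-F(x)-DF(x)h\|_\infty\le\|h\|^2$.
\end{description}
\end{lemma}

\begin{proof}
Let $g$ be a form of degree $d$, let $\gamma$ be a great circle traversed at
unit speed, and put $\varphi=g\circ\gamma$. We claim that, everywhere,
\begin{equation}\label{eq:der}
  |\varphi|\le\|g\|,\qquad|\varphi'|\le\sqrt d\,\|g\|,\qquad
  |\varphi''|\le2d\,\|g\|.
\end{equation}
By orthogonal invariance it is enough to check this at $t=0$ for
$\gamma(t)=(\cos t,\sin t,0,\dots,0)$. Let $a,b,c$ be the coefficients of
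$X_0^d$, $X_0^{d-1}X_1$, $X_0^{d-2}X_1^2$ in $g$, with $c=0$ if $d=1$. Then
\[
  \varphi(t)=a+bt+\big(c-\tfrac d2a\big)t^2+\Oh(t^3).
\]
The definition of $\|g\|$ gives $|a|\le\|g\|$ and $|b|\le\sqrt d\,\|g\|$.
By Cauchy--Schwarz it also gives
$|2c-da|\le\big(4\binom d2+d^2\big)^{1/2}\|g\|\le2d\,\|g\|$. This
proves~\eqref{eq:der}.

Consequently, along great circles each component of $F$ has first derivative
bounded by $1$ and second derivative bounded by $2$. Both assertions follow
from Taylor's formula.
\end{proof}

The next lemma is all we need to know about the condition number.

\begin{lemma}\label{lem:kappa}
For every $x\in S^n$ and every unit vector $w\in T_x$,
\[
  \max\{\|F(x)\|_\infty,\|DF(x)w\|_\infty\}\ge\frac1{\bD\kappa}.
\]
Moreover, $\kappa\ge1$ and $n\bD\kappa\ge\sqrt2$.
\end{lemma}

\begin{proof}
We have
$\|\Delta^{-1}Df(x)w\|_\infty\ge\|\Delta^{-1}Df(x)w\|/\sqrt n
\ge\|f\|/\mun(f,x)$. The definition of $\kappa$ therefore yields
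\[
  \max\{\|f(x)\|_\infty,\|\Delta^{-1}Df(x)w\|_\infty\}\ge\|f\|/\kappa.
\]
Removing $\Delta^{-1}$ cannot decrease the left-hand side, which proves the
first assertion. By~\eqref{eq:der} the left-hand side is at most $\|f\|$, so
$\kappa\ge1$. The last assertion is now clear unless $n=\bD=1$. In that case
$\kappa=\max_t\min\{1/|\cos t|,1/|\sin t|\}=\sqrt2$.
\end{proof}

\section{The proximity Theorem}\label{sec:prox}

Newton's map on the sphere is $N_f(x)=\exp_x(-Df(x)^{-1}f(x))$. It does not
change when $f$ is replaced by $F$. We use the same notion of quadratic
convergence as~\cite{CKMW1}.

\begin{definition}\label{def:approx}
A point $x_0\in S^n$ is an \emph{approximate zero} of $f$, with
\emph{associated zero} $\zeta\in Z(f)$, if the iterates $x_{k+1}=N_f(x_k)$
all exist, converge to $\zeta$, and satisfy
\[
  \dist(x_k,x_{k+1})\le2^{1-2^k}\dist(x_0,x_1)\qquad(k\ge0).
\]
\end{definition}

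\begin{theorem}\label{th:prox}
Let $0<r\le\frac14$ and $W=\{x\in S^n:\|F(x)\|_\infty\le3r^2\}$. Suppose
that
\begin{equation}\label{eq:reg}
  \|DF(x)h\|_\infty\ge8r\|h\|\qquad\text{for all $x\in W$ and $h\in T_x$}.
\end{equation}
Then:
\begin{description}
\item[(i)] every $x\in W$ is an approximate zero of $f$, and its associated
zero $\zeta_x$ satisfies $\dist(x,\zeta_x)\le r$;
\item[(ii)] distinct points of $Z(f)$ are at angular distance at least $8r$.
\end{description}
\end{theorem}

\begin{proof}
(i) At $x\in W$ the map $DF(x):T_x\to\R^n$ is injective, hence invertible.
By~\eqref{eq:reg} and Lemma~\ref{lem:taylor}(ii), the Newton step
$h=-DF(x)^{-1}F(x)$ satisfies
\[
  \|h\|\le\frac{\|F(x)\|_\infty}{8r}\le\frac r2,\qquad
  \|F(N_f(x))\|_\infty\le\|h\|^2\le3r^2.
\]
Thus $N_f$ maps $W$ into itself, and all the iterates $x_k$ of $x_0=x$
exist. The same inequalities show that the step lengths
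$\beta_k=\dist(x_k,x_{k+1})$ satisfy $\beta_0\le r/2$ and
$\beta_{k+1}\le\beta_k^2/(8r)$. By induction,
\[
  \beta_k\le\Big(\frac{\beta_0}{8r}\Big)^{2^k-1}\beta_0\le2^{1-2^k}\beta_0.
\]
Hence $\sum_k\beta_k\le2\beta_0\le r$, and $(x_k)$ converges to a point
within distance $r$ of $x$. That point is a zero, since
$\|F(x_{k+1})\|_\infty\le\beta_k^2\to0$.

(ii) Let $\zeta\ne\xi$ be zeros, and write $\xi=\exp_\zeta h$ with
$\|h\|=\dist(\zeta,\xi)$. By~\eqref{eq:reg} and Lemma~\ref{lem:taylor}(ii),
$8r\|h\|\le\|DF(\zeta)h\|_\infty\le\|h\|^2$.
\end{proof}

\section{Counting the zeros}\label{sec:alg}

\subsection{Grids}

For $0<r\le\frac14$ let $m=\lceil\sqrt n/(2r^2)\rceil$ and
\[
  \GG_r=\big\{\,p/\|p\| \;:\; p\in\Z^{n+1},\ \|p\|_\infty=m\,\big\}.
\]
A grid point is stored as its integer vector $p$, and $\GG_r$ is ordered
lexicographically by these vectors.

\begin{lemma}\label{lem:grid}
Every $x\in S^n$ is within angular distance $r^2$ of a point of $\GG_r$.
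The number of grid points is at most $M(r):=2(n+1)(2\sqrt n/r^2)^n$.
\end{lemma}

\begin{proof}
Round the coordinates of $q=mx/\|x\|_\infty$ to nearest integers, obtaining
$p$. The segment $[q,p]$ lies in a face of the cube $[-m,m]^{n+1}$ and has
length at most $\sqrt n/2$. On that face the derivative of $z\mapsto z/\|z\|$
has norm $1/\|z\|\le1/m$. So $\dist(x,p/\|p\|)\le\sqrt n/(2m)\le r^2$.
Finally, each of the $2(n+1)$ faces contains $(2m+1)^n$ integer points, and
$2m+1\le\sqrt n/r^2+3\le2\sqrt n/r^2$.
\end{proof}

\subsection{The algorithm}

\begin{center}
\begin{minipage}{0.92\textwidth}
\begin{tabbing}
xxxx\=xxx\=xxx\=\kill
\>{\tt Count\_Zeros}$(f)$\\
\>$r:=1/4$\\
(1)\>$A:=\{x\in\GG_r:\|F(x)\|_\infty\le2r^2\}$\\
\>$B:=\{x\in\GG_r:\|F(x)\|_\infty\le25r^2\}$\\
\>flag each pair $x,y\in B$ with $r\le\|x-y\|\le3r$\\
\>if some pair is flagged\\
\>\>then $r:=r/2$ and go to (1)\\
\>$R:=\{x\in A:\|x-y\|>3r$ for all $y\in A$ preceding $x\}$\\
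\>HALT and return $\frac12\#R$ and $R$
\end{tabbing}
\end{minipage}
\end{center}

The algorithm uses the numbers $\|F(x)\|_\infty$ and $\|x-y\|$ only by
comparing them with thresholds. We call an iteration \emph{accurate} if each
such comparison has the correct outcome whenever its two sides differ by at
least $r^2$. The other comparisons may have any outcome. In exact arithmetic
every iteration is accurate.

In an accurate iteration, every $x\in\GG_r$ satisfies
\begin{align}
  \|F(x)\|_\infty\le r^2&\ \Longrightarrow\ x\in A\ \Longrightarrow\
  \|F(x)\|_\infty\le3r^2,\label{eq:A}\\
  \|F(x)\|_\infty\le24r^2&\ \Longrightarrow\ x\in B\ \Longrightarrow\
  \|F(x)\|_\infty\le26r^2.\label{eq:B}
\end{align}
Since $r^2\le r/4$, every pair $x,y\in B$ satisfies
\begin{equation}\label{eq:flag}
  \big|\,\|x-y\|-2r\,\big|\le3r^2\ \Longrightarrow\
  \text{the pair is flagged}\ \Longrightarrow\
  \tfrac34r\le\|x-y\|\le\tfrac{13}4r.
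\end{equation}

\begin{proposition}\label{prop:correct}
If the algorithm halts in an accurate iteration, then the points of $R$ are
approximate zeros of $f$, and $x\mapsto\zeta_x$ is a bijection from $R$ onto
$Z(f)$.
\end{proposition}

\begin{proof}
We first verify~\eqref{eq:reg}. Let $\|F(x)\|_\infty\le3r^2$, let $h\in T_x$
have norm $2r$, and put $y=\exp_xh$. Choose $x',y'\in\GG_r$ within distance
$r^2$ of $x,y$ respectively. As $\|x-y\|=2\sin r\in[2r-r^2,2r]$, we have
$\big|\,\|x'-y'\|-2r\,\big|\le3r^2$. By Lemma~\ref{lem:taylor}(i),
$\|F(x')\|_\infty\le4r^2$, so $x'\in B$. No pair was flagged,
so~\eqref{eq:flag} forces $y'\notin B$. Then $\|F(y')\|_\infty>24r^2$
by~\eqref{eq:B}, and hence $\|F(y)\|_\infty>23r^2$. Now
Lemma~\ref{lem:taylor}(ii) gives
\[
  \|DF(x)h\|_\infty\ge\|F(y)\|_\infty-\|F(x)\|_\infty-\|h\|^2
  >(23-3-4)r^2=8r\|h\|.
\]
By linearity, \eqref{eq:reg} holds for all $h\in T_x$.

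Theorem~\ref{th:prox} therefore applies, and $A\subset W$ by~\eqref{eq:A}.
The map $x\mapsto\zeta_x$ from $A$ to $Z(f)$ is onto. Indeed, given a zero
$\zeta$, take $x\in\GG_r$ with $\dist(x,\zeta)\le r^2$. Then $x\in A$ by
Lemma~\ref{lem:taylor}(i) and~\eqref{eq:A}. Moreover
$\dist(\zeta,\zeta_x)\le r^2+r<8r$, so $\zeta_x=\zeta$.

Finally, let $x,y\in A$. If $\zeta_x=\zeta_y$, then $\|x-y\|\le2r$. If
$\zeta_x\ne\zeta_y$, then $\dist(x,y)\ge6r$, and~\eqref{eq:chord} gives
$\|x-y\|\ge12r/\pi>3r+r^2$. In both cases the comparison of $\|x-y\|$ with
$3r$ has the correct outcome. So $R$ consists of the first point of each
fiber of $x\mapsto\zeta_x$.
\end{proof}

\begin{proposition}\label{prop:halt}
If a pair is flagged in an accurate iteration, then $r\ge1/(80\bD\kappa)$.
\end{proposition}

\begin{proof}
Let $x,y$ be flagged, and write $y=\exp_x(tw)$ with $\|w\|=1$ and
$t=\dist(x,y)$. By~\eqref{eq:flag} and~\eqref{eq:chord},
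$\frac34r\le t\le6r$. By~\eqref{eq:B} and Lemma~\ref{lem:taylor}(ii),
\[
  \|DF(x)w\|_\infty\le\frac{\|F(x)\|_\infty+\|F(y)\|_\infty+t^2}{t}
  \le\frac{52r^2}{t}+t\le80r.
\]
Also $\|F(x)\|_\infty\le26r^2\le80r$. The claim follows from
Lemma~\ref{lem:kappa}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(1--3) and (5)}\label{sec:proof}

Put $r_*=1/(160\bD\kappa)$. About the arithmetic we assume only that
\begin{equation}\label{eq:acc}
  \text{every iteration with $r\ge r_*$ is accurate.}
\end{equation}

\noindent{\bf Parts (1) and (5).}
The first iteration has $r=\frac14\ge r_*$. If an iteration with $r\ge r_*$
does not halt, then $r/2\ge r_*$ by Proposition~\ref{prop:halt}. So every
iteration performed has $r\ge r_*$ and is accurate. In particular the
algorithm halts after at most $\log_2(160\bD\kappa)=\Oh(\log(n\bD\kappa))$
iterations. By Proposition~\ref{prop:correct}, $\frac12\#R=\#_{\R}(f)$, and
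$R$ contains one approximate zero for each point of $Z(f)$.

\medskip\noindent{\bf Part (2).}
It remains to bound the cost. Let
\[
  M=M(r_*)=2(n+1)\big(c\sqrt n\,\bD^2\kappa^2\big)^n,\qquad c=2\cdot160^2.
\]
Computing $\|f\|$, or evaluating $F$ at a grid point, takes
$\Oh(nS(n+\bD))$ operations. This is $\Oh(nM)$, because $S\le(\bD+1)^n$ and
so $S(n+\bD)\le(n+1)(2\bD^2)^n\le M$. The distances from one grid point to
all the others also cost $\Oh(nM)$. An iteration thus costs
$\Oh(nM\cdot M(r))$. The numbers $M(r)$ grow by a factor $4^n$ at each
iteration and never exceed $M$. The total cost is therefore $\Oh(nM^2)$,
which is $\Oh((Cn\bD^4\kappa^4)^n)$ for any $C\ge2c^2$.

\medskip\noindent{\bf Part (3).}
Within an iteration, treat all grid points, pairs of grid points and
monomials simultaneously. A processor recovers its grid point from its index
in $\Oh(\log M)$ steps. The rest of the iteration is a bounded number of
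stages, each made of sums, products, maxima or Boolean combinations of
$\Oh(M^2)$ terms. We evaluate these along balanced binary trees. An
iteration then takes time $\Oh(\log M)=\Oh(n\log(n\bD\kappa))$ on
$M^{\Oh(1)}=(n\bD\kappa)^{\Oh(n)}$ processors. Multiplying by the number of
iterations gives the stated time. \qed

\section{Finite precision}\label{sec:fp}

\subsection{Basic facts}

We work in the standard model of floating-point arithmetic~\cite{Higham}, as
in~\cite{CKMW1}. An arithmetic operation, a square root, or the conversion
of a number to floating point returns the exact result times $1+\delta$,
with $|\delta|\le u\le\frac12$. Comparisons and sign changes are exact.
Indices, counters and the integer vectors that label grid points are
discrete data and are stored exactly. In both versions of the algorithm,
sums are computed along balanced binary trees.

Following Olver~\cite{Olver}, we measure relative errors logarithmically.
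Let $\err k$ denote any factor in $[e^{-2ku},e^{2ku}]$, possibly a different
one at each occurrence. The following rules are immediate.
\begin{itemize}
\item One rounding contributes a factor $\err1$.
\item We have $\err j\err k^{\pm1}=\err{j+k}$ and $\sqrt{\err k}=\err k$.
\item If $a_1,\dots,a_s\ge0$, then $\sum_ia_i\err k=\err k\sum_ia_i$, and
likewise for the maximum.
\item The computed sum of any $a_1,\dots,a_s$ is
$\sum_ia_i\err{\lceil\log_2s\rceil}$.
\item If $ku=\Oh(1)$, then $\err k=1+\Oh(ku)$.
\end{itemize}

\subsection{Bounding the errors}

Put $\ell=\log_2(n+1)$.

\begin{proposition}\label{prop:error}
Suppose $\bD\ell u\le\frac12$. For all $x,y\in\GG_r$, the numbers
$\|x-y\|$ and $\|F(x)\|_\infty$ are computed with absolute error
$\Oh(\ell u)$, where the implied constant is universal.
\end{proposition}

\begin{proof}
By the rules above, the norm of a vector in $\R^{n+1}$ is computed up to a
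factor $\err{\Oh(\ell)}$. The same therefore holds for each coordinate of a
grid point $p/\|p\|$. So the computed $x$ and $y$ are within $\Oh(\ell u)$
of the true ones, and the distance between them is computed up to a further
factor $\err{\Oh(\ell)}$. Since $\|x-y\|\le2$, this proves the first claim.

Write $f_i=\sum_Jf_{iJ}X^J$. Each term $f_{iJ}x^J$ is computed up to a
factor $\err{\Oh(\bD\ell)}$. There are at most $S\le(n+1)^{\bD}$ terms, so
summing them adds another such factor to each. A multinomial coefficient is
a quotient of two products of at most $\bD$ integers, and is computed up to
$\err{\Oh(\bD)}$. As $\|f_i\|^2$ is a sum of non-negative terms, $\bD\|f\|$
is computed up to $\err{\Oh(\bD\ell)}$. The computed value of $F_i(x)$ is
thus
\[
  \frac1{\bD\|f\|}\sum_Jf_{iJ}\,x^J\,\err{\Oh(\bD\ell)}.
\]
By Cauchy--Schwarz and the multinomial theorem,
\[
  \sum_J|f_{iJ}\,x^J|\le\|f_i\|\Big(\sum_J\binom{d_i}Jx^{2J}\Big)^{1/2}
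  =\|f_i\|\le\|f\|.
\]
Hence the error in $F_i(x)$ is $\Oh(\bD\ell u)/\bD=\Oh(\ell u)$. Taking
absolute values and the maximum over $i$ does not increase it.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(4)}

Let $u\le1/(C\bD^2\kappa^2\ell)$ with $C\ge2$, so that
Proposition~\ref{prop:error} applies. The thresholds $r$, $3r$, $2r^2$ and
$25r^2$ are quotients of integers and are smaller than $2$, so they are
computed with error $\Oh(u)$. The errors on the two sides of any comparison
therefore add up to at most $c'\ell u$, for a universal constant $c'$. If
$C>160^2c'$, then
\[
  c'\ell u<\frac1{(160\bD\kappa)^2}=r_*^2.
\]
Thus~\eqref{eq:acc} holds, and \S\ref{sec:proof} applies unchanged to both
versions of the algorithm. The points of $R$ are returned as their integer
vectors, so part (5) is not affected by round-off either. \qed

{\small
\begin{thebibliography}{99}

\bibitem{BCSS} L.~Blum, F.~Cucker, M.~Shub, and S.~Smale.
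\emph{Complexity and Real Computation}. Springer, 1998.

\bibitem{BC06} P.~B\"urgisser and F.~Cucker. Counting complexity classes for
numeric computations II: Algebraic and semialgebraic sets.
\emph{J. Complexity}, 22:147--191, 2006.

\bibitem{BC13} P.~B\"urgisser and F.~Cucker.
\emph{Condition: The Geometry of Numerical Algorithms}. Springer, 2013.

\bibitem{BCL} P.~B\"urgisser, F.~Cucker, and P.~Lairez. Computing the
homology of basic semialgebraic sets in weak exponential time.
\emph{J. ACM}, 66(1), Article~5, 2018.

\bibitem{CKMW1} F.~Cucker, T.~Krick, G.~Malajovich, and M.~Wschebor.
A numerical algorithm for zero counting. I: Complexity and accuracy.
\emph{J. Complexity}, 24:582--605, 2008. arXiv:0710.4508.

\bibitem{CKMW2} F.~Cucker, T.~Krick, G.~Malajovich, and M.~Wschebor.
A numerical algorithm for zero counting. II: Distance to ill-posedness and
smoothed analysis. \emph{J. Fixed Point Theory Appl.}, 6:285--294, 2009.

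\bibitem{CKMW3} F.~Cucker, T.~Krick, G.~Malajovich, and M.~Wschebor.
A numerical algorithm for zero counting. III: Randomization and condition.
\emph{Adv. Appl. Math.}, 48:215--248, 2012.

\bibitem{CKS} F.~Cucker, T.~Krick, and M.~Shub. Computing the homology of
real projective sets. \emph{Found. Comput. Math.}, 18:929--970, 2018.

\bibitem{CS} F.~Cucker and S.~Smale. Complexity estimates depending on
condition and round-off error. \emph{J. ACM}, 46:113--184, 1999.

\bibitem{DPM} J.-P.~Dedieu, P.~Priouret, and G.~Malajovich. Newton's method
on Riemannian manifolds: covariant alpha theory.
\emph{IMA J. Numer. Anal.}, 23:395--419, 2003.

\bibitem{EFKR} L.~A.~Escudero, N.~Feldheim, G.~Koliander, and J.~L.~Romero.
Efficient computation of the zeros of the Bargmann transform under additive
white noise. arXiv:2108.12921, 2021.

\bibitem{GV} D.~Yu.~Grigoriev and N.~N.~Vorobjov. Counting connected
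components of a semialgebraic set in subexponential time.
\emph{Comput. Complexity}, 2:133--186, 1992.

\bibitem{Higham} N.~J.~Higham.
\emph{Accuracy and Stability of Numerical Algorithms}. SIAM, 1996.

\bibitem{Malajovich} G.~Malajovich. Newton iteration, conditioning and zero
counting. arXiv:1211.2120, 2012.

\bibitem{Meer} K.~Meer. Counting problems over the reals.
\emph{Theoret. Comput. Sci.}, 242:41--58, 2000.

\bibitem{Mys} I.~P.~Mysovskikh. On the convergence of Newton's method (in
Russian). \emph{Trudy Mat. Inst. Steklov.}, 28:145--147, 1949.

\bibitem{Olver} F.~W.~J.~Olver. A new approach to error arithmetic.
\emph{SIAM J. Numer. Anal.}, 15:368--393, 1978.

\bibitem{Tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra
and Geometry}. University of California Press, 1951.

\bibitem{XY} J.~Xu and C.~Yap. Effective subdivision algorithm for isolating
zeros of real systems of equations, with complexity analysis. In
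\emph{Proc. ISSAC 2019}. arXiv:1905.03505.

\bibitem{YSS} C.~Yap, M.~Sagraloff, and V.~Sharma. Analytic root clustering:
A complete algorithm using soft zero tests. In \emph{Proc. Computability in
Europe 2013}. Springer, 2013.

\end{thebibliography}
}

\end{document}
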